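\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ren}{\mathsf{R}}
\newcommand{\Dan}{\mathrm{Diff}^{\omega}_{+}(\mathbb{R},0)}
\newcommand{\Dfor}{\widehat{\mathrm{Diff}}_{+}(\mathbb{R},0)}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Truncated polynomials and analytic holonomy]{Truncated polynomials and the \\ analytic holonomy of hyperbolic $3$-manifolds}
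\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that infinitely many closed hyperbolic $3$-manifolds have a fundamental group which embeds in the group of germs of real analytic diffeomorphisms of the line. This settles the three-dimensional version of a question of Ghys, answered for surfaces by Cantat, Cerveau, Guirardel and Souto. The embeddings are built one jet at a time: we start from representations of mapping tori into the truncated polynomial groups $G_k$, of the kind used by Bischoff and Witte, and arrange for all of their extension classes to vanish. Embeddability turns out to be an arithmetic property. For an explicit family $W(m,n)$ of genus two bundles, an orientation-preserving embedding, formal or analytic, exists exactly when $(m^2-4)(n^2-4)$ is a square.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
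Near a compact leaf $W$, a codimension one foliation is described by its holonomy, a representation of $\pi_1(W)$ by germs of diffeomorphisms of the line. Conversely, every such representation comes from a foliation defined near $W$ \cite{Hae}. If the foliation is real analytic and co-oriented, the germs lie in the group
\[
\Dan = \{ a_0 z + a_1 z^2 + \cdots \in \rr\{z\} \ | \ a_0 > 0 \}
\]
of convergent power series under composition. A basic problem is to determine which finitely generated groups embed in this group, or in the group $\Dfor$ of all formal series with $a_0>0$ \cite{Bru, CD}. Ghys asked whether closed surface groups can be realized by analytic germs. This was proved by Cantat, Cerveau, Guirardel and Souto \cite{CCGS}, and for formal series by Brudnyi \cite{Bru}.

In this paper we answer the same question one dimension higher: \emph{can a closed hyperbolic $3$-manifold have faithful analytic holonomy?} To our knowledge, no example was known, even with formal series. The constructions for surfaces exploit the abundance of homomorphisms from a surface group to free groups. The groups that we embed have no such approximations. In our main examples the first Betti number is $1$, so there is no non-abelian free quotient at all.

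Our starting point is an idea which Bischoff and Witte \cite{BW} use in Poisson geometry. They study the $k$-th order neighbourhood of a hypersurface $W$ through a representation of $\pi_1(W)$ into the group $G_k$ of polynomials truncated at degree $k$, and through the \emph{extension class} which obstructs lifting it to $G_{k+1}$. When $W$ is a mapping torus, both are governed by the eigenvalues of the monodromy. In particular, a resonant pair of eigenvalues $\lambda, \lambda^2$ gives a family of $G_3$-representations. They choose the fibre so that the extension class is non-zero. We take the fibre to be a surface, and then every extension class vanishes. The family lifts through the whole tower $\cdots \to G_{k+1} \to G_k \to \cdots$, and the resulting series converge. It remains to prove that these rigid representations are faithful. We do this by differentiating along the family and showing that the functions which appear satisfy no algebraic differential equation. There are two main results.
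\begin{enumerate}
\item Let $\phi$ be a lift of a linear Anosov map of the torus, with eigenvalue $\mu>1$, to a double cover branched over a finite set containing the origin. If $\phi$ has an eigenvalue $\mu^{p/q}$ in cohomology, with $0<p<q$ integers, then the fundamental group of its mapping torus, a closed hyperbolic $3$-manifold, embeds in $\Dan$ (Theorem \ref{th:embedding}).
\item For integers $m>n\geq 3$ of equal parity, we construct a hyperbolic genus two bundle $W(m,n)$. Its fundamental group embeds in $\Dan$ if $(m^2-4)(n^2-4)$ is a perfect square, and otherwise does not even embed in $\Dfor$ (Theorem \ref{th:criterion}). The first case contains infinitely many distinct manifolds.
\end{enumerate}

\subsubsection*{Outline of paper} Section \ref{sec:review} fixes notation for truncated polynomials and extension classes, and Section \ref{sec:examples} introduces our manifolds. In Section \ref{sec:lifting} we lift representations, prove convergence, and show that a resonance is necessary. Section \ref{sec:construction} states the main theorems, builds the family of representations and computes its first variation. Faithfulness is proved in Section \ref{sec:faithful}, using a freeness criterion from Appendix \ref{app:words}. Section \ref{sec:questions} lists some problems that we leave open.

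\subsubsection*{Relationship to the existing literature} The closest results are \cite{CCGS} and \cite{Bru}; the latter embeds every finitely generated fully residually free group in the formal group. Formal two-generator groups which are neither free nor abelian were found by \'Ecalle and Vallet \cite{EV}. Some closed hyperbolic $3$-manifold groups act faithfully and analytically on the circle through $\mathrm{PSL}_2(\rr)$, see \cite[Section 4.2]{BKKT}. Those actions have no fixed point, and so they give no germs.

The extension class and the $G_3$-representations of mapping tori come from \cite{BPW, BW}. Our surface maps are instances of Thurston's construction \cite{Thu88}. The cocycle in Section \ref{sec:cocycle} is obtained by the contraction argument of Franks \cite{Fra}, and is one of the finitely additive measures studied by Bufetov \cite{Buf}. That self-similar functions tend to satisfy no algebraic differential equation is a classical theme \cite{Ritt}, and Appendix \ref{app:words} is a variant of the principle that generic germs generate a free group \cite{IP}. We prove the versions of these facts that we need.

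\section{Review of truncated polynomials} \label{sec:review}
We follow the notation of \cite[Section 2]{BW}, but allow coefficients in a commutative $\qq$-algebra $R$.

\subsection{The groups}
Let $G_k(R)$ be the group of polynomials $a_0z+a_1z^2+\cdots+a_{k-1}z^k$ with $a_0 \in R^{\times}$, under composition modulo $z^{k+1}$, and let $K_k(R)$ be the subgroup where $a_0=1$. Their inverse limits $G_\infty(R)$ and $K_\infty(R)$ are groups of formal series. For $j \geq 1$ and $a\in R$, set
\[
E_j(a) = z(1+az^j)^{-1/j} \in K_\infty(R).
\]
This is translation by $a$ in the coordinate $z^{-j}$, so $E_j(a)\circ E_j(b)=E_j(a+b)$.

Fix a positive real number $\lambda \neq 1$, and assume that $R$ is an algebra over $\qq(\lambda)$. The automorphism
\[
(\Ren f)(z) = \lambda^{-1}f(\lambda z)
\]
multiplies the coefficient $a_k$ by $\lambda^k$. In particular, $\Ren E_j(a)=E_j(\lambda^ja)$.

\subsection{Extension class}
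Truncation gives a central extension
\[
0 \to R \to K_{k+1}(R) \to K_k(R) \to 1,
\]
in which $a \in R$ acts by adding $az^{k+1}$. Pulling it back along a homomorphism $\rho:\Pi \to K_k(R)$ defines the \emph{extension class} $e(\rho) \in H^2(\Pi;R)$. A lift of $\rho$ to $K_{k+1}(R)$ exists if and only if $e(\rho)=0$, and the lifts then form a torsor over $\Hom(\Pi,R)$. Since $\Ren$ acts on the kernel by $\lambda^k$, we have
\begin{equation} \label{eq:weight}
e(\Ren\circ\rho)=\lambda^k e(\rho).
\end{equation}

\subsection{Mapping tori} \label{sec:tori}
Let $\Sigma$ be a closed oriented surface of genus at least $2$, and let $\phi$ be an orientation-preserving homeomorphism fixing a point $o$. Put $\Pi=\pi_1(\Sigma,o)$, with the convention that $ww'$ traverses $w'$ first. The mapping torus $W$ of $\phi$ has
\[
\pi_1(W)=\langle \Pi, t \ | \ t^{-1}wt=\phi(w) \text{ for } w \in \Pi \rangle.
\]
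By an \emph{eigenvalue of $\phi$} we mean one of $\phi^*$ on $H^1(\Sigma;\rr)=\Hom(\Pi,\rr)$.

\begin{definition}
A homomorphism $\rho:\Pi\to K_k(R)$, where $k \leq \infty$, is \emph{self-similar} with ratio $\lambda$ if $\rho\circ\phi=\Ren\circ\rho$.
\end{definition}

Equivalently, $\rho$ extends to a homomorphism $\pi_1(W)\to G_k(R)$ sending $t$ to $\lambda z$. This extension is injective whenever $\rho$ is, because elements outside of $\Pi$ are sent to series with $a_0 \neq 1$.

\section{Examples} \label{sec:examples}
Here we describe the class of monodromies to which our construction applies, and then an explicit family inside it that will accompany us through the paper.

\subsection{Doubled Anosov maps} \label{sec:doubled}
Let $A\in \mathrm{SL}_2(\zz)$ have eigenvalues $\mu>1>\mu^{-1}$, and let it act on $\TT^2=\rr^2/\zz^2$.

\begin{definition}
A \emph{doubled Anosov map} with \emph{stretch factor} $\mu$ is a homeomorphism $\phi:\Sigma\to\Sigma$ covering $A$, where $\Sigma\to\TT^2$ is a double cover branched over a finite set $B$ containing $0$.
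\end{definition}

Such a map fixes the point $o$ above $0$ and commutes with the covering involution $\iota$. The set $B$ consists of periodic points of $A$, and so $B \subset \qq^2/\zz^2$. Choose linear coordinates $(x,y)$ on $\rr^2$ such that
\[
A(x,y)=(\mu^{-1}x,\mu y), \qquad y(\zz^2)\subset \qq(\mu).
\]
We call $y$ the \emph{height}. A path is \emph{horizontal} if $y$ is constant along it, and \emph{vertical} if $x$ is. Both directions are irrational, so a horizontal or vertical line of $\rr^2$ contains at most one rational point. Lengths in $\Sigma$ are measured with $dx^2+dy^2$.

The horizontal and vertical foliations show that $\phi$ is pseudo-Anosov. By Thurston's theorem \cite{Thu98, Otal}, the mapping torus of a pseudo-Anosov map of a closed surface is hyperbolic. Since $\phi$ multiplies lengths by at most $\mu$, and the value of a cohomology class on a loop is bounded by a multiple of its length, \emph{no eigenvalue of $\phi$ exceeds $\mu$}.

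\subsection{Example: bundles of genus two} \label{sec:genustwo}
Let $m>n\geq3$ be integers of equal parity and put $h=(n-2)/(m-2)$. In the standard coordinates $(s_1,s_2)$, slit two copies of $\TT^2$ along $\{0\}\times[h,1]$ and glue them crosswise. The result is a genus two surface $\Sigma$, branched over $(0,0)$ and $(0,h)$. We lift the shears
\[
S=\begin{pmatrix}1&m-2\\0&1\end{pmatrix}, \qquad T=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The annulus $0<s_2<h$ is covered by two annuli of circumference $1$, with cores $c_1,c_2$. The annulus $h<s_2<1$ is covered by one annulus of circumference $2$, with core $c_3$. Hence $S$ has a lift $\tilde S$ which is the identity on the boundaries of these annuli, and which twists $n-2$ times about $c_1$ and $c_2$, and $(m-n)/2$ times about $c_3$. Similarly, the annulus $0<s_1<1$ is covered by two annuli with cores $d_1,d_2$, and $T$ has a lift $\tilde T$ twisting once about each. Thus $\phi=\tilde S\tilde T$ is a doubled Anosov map covering the matrix $A=ST$, of trace $m$. We denote its mapping torus by $W(m,n)$.

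Number the curves so that $c_i$ and $d_i$ lie in the $i$-th copy of the torus, for $i=1,2$. In homology, $\tilde S$ fixes $c_i$, $\tilde T$ fixes $d_i$, and
\[
\tilde Sd_i=d_i+(n-2)c_i+\tfrac{m-n}{2}c_3, \qquad \tilde Tc_i=c_i+d_i.
\]
The classes $c_1-c_2$ and $d_1-d_2$ form a basis of the anti-invariant part of $H_1(\Sigma;\rr)$, in which $\phi$ acts by
\begin{equation} \label{eq:prym}
\begin{pmatrix}1&n-2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}n-1&n-2\\1&1\end{pmatrix}.
\end{equation}
On the invariant part it acts by $A$. The eigenvalues of $\phi$ are therefore $\mu^{\pm1}$ and $\nu^{\pm1}$, where
\begin{equation} \label{eq:traces}
\mu+\mu^{-1}=m, \qquad \nu+\nu^{-1}=n, \qquad \mu>\nu>1.
\end{equation}
It follows that $H_1(W(m,n);\zz)$ has rank $1$ and torsion of order $(m-2)(n-2)$.

\section{Lifting representations} \label{sec:lifting}
In this section $\phi$ is any map as in Section \ref{sec:tori}. We show that self-similar representations are determined by finitely many coefficients, and that they always converge.

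\subsection{Formal lifts}

\begin{proposition} \label{prop:lift}
Let $k \geq 1$ and suppose that $\lambda^k$ is not an eigenvalue of $\phi$. Then every self-similar homomorphism $\rho:\Pi\to K_k(R)$ has a unique self-similar lift to $K_{k+1}(R)$.
\end{proposition}
\begin{proof}
The map $\phi$ acts trivially on $H^2(\Pi;R) \cong H^2(\Sigma;R)$. Using \eqref{eq:weight}, we get
\[
e(\rho)=e(\rho\circ\phi)=e(\Ren\circ\rho)=\lambda^ke(\rho).
\]
Hence $e(\rho)=0$ and there is a lift $\tilde\rho$. The homomorphisms $\tilde\rho\circ\phi$ and $\Ren\circ\tilde\rho$ have the same truncation, so they differ by $d\,z^{k+1}$ for some $d\in\Hom(\Pi,R)$. Adding $c\,z^{k+1}$ to $\tilde\rho$ changes $d$ into $d+(\phi^*-\lambda^k)c$. As $\phi^*-\lambda^k$ is invertible on $\Hom(\Pi,R)$, exactly one $c$ makes this zero.
\end{proof}

\subsection{Convergence} Self-similarity divides the $k$-th coefficient by $\lambda^k$, which makes a majorant argument possible.

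\begin{proposition} \label{prop:converge}
If $\lambda>1$, then every self-similar homomorphism $\rho:\Pi\to K_\infty(\rr)$ takes values in $\Dan$.
\end{proposition}
\begin{proof}
Choose a finite symmetric generating set of $\Pi$, and $L \geq 1$ such that $\phi$ sends each generator to a word of length at most $L$. Let $A_k$ be the maximum of $|a_k(\rho(w))|$ over the generators $w$, and put
\[
M_n(r)=\sum_{k=1}^nA_kr^k, \qquad F_n(r)=r(1+M_n(r)).
\]
The coefficient $a_k$ of a composition is a polynomial with non-negative coefficients in the coefficients $a_1,\dots,a_k$ of the factors. Since $a_k(\rho(\phi w))=\lambda^ka_k(\rho(w))$, it follows for $k\leq n$ that $\lambda^kA_k$ is at most the coefficient of $r^{k+1}$ in the iterate $F_n^{\circ L}$. Therefore
\begin{equation} \label{eq:majorant}
r(1+M_n(\lambda r))\leq F_n^{\circ L}(r) \qquad \text{for } r\geq0.
\end{equation}
Let $\kappa=\sqrt\lambda$ and define $\delta>0$ by $(1+\delta)^L=\kappa$. Fix $l$ with $\kappa^{1-l}\leq\delta/3$, and then $r_0>0$ with $M_l(r_0)\leq\delta/3$.

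Suppose that $M_n(r)=\delta$ for some $n$ and some $0<r\leq r_0$. Then $F_n(r')\leq(1+\delta)r'$ on $[0,r]$, and so $F_n^{\circ L}(r/\kappa)\leq r$. Applying \eqref{eq:majorant} at $r/\kappa$ gives $M_n(\kappa r)\leq\kappa$. But then
\[
M_n(r)\leq M_l(r)+\kappa^{-l}M_n(\kappa r)\leq 2\delta/3,
\]
a contradiction. Since $M_n(0)=0$, we conclude that $M_n(r_0)<\delta$ for every $n$. Thus the images of the generators converge.
\end{proof}

\subsection{Resonances} The uniqueness in Proposition \ref{prop:lift} also gives an obstruction to embeddings.

\begin{proposition} \label{prop:necessary}
Suppose that $1$ is not an eigenvalue of $\phi$, and let $\rho:\pi_1(W)\to\Dfor$ be a homomorphism with $\rho(\Pi)$ non-abelian. Then $\phi$ has eigenvalues $\lambda^p$ and $\lambda^q$, for some positive $\lambda\neq1$ and integers $0<p<q$.
\end{proposition}
\begin{proof}
The homomorphism $\log a_0\circ\rho:\Pi\to\rr$ is $\phi$-invariant, hence zero, and so $\rho(\Pi)\subset K_\infty(\rr)$. Let $\lambda=a_0(\rho(t))$, and let $p\geq1$ be the least index for which $c=a_p\circ\rho$ is not identically zero on $\Pi$. Then $c$ is a homomorphism and $\phi^*c=\lambda^pc$. In particular $\lambda\neq1$, so $\rho(t)$ is formally linearizable. After conjugating by an element of $K_\infty(\rr)$, which does not change $p$ or $c$, we may assume that $\rho(t)=\lambda z$.

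Now $\rho|_\Pi$ and $w\mapsto E_p(-pc(w))$ are both self-similar, and they agree in $K_{p+1}(\rr)$. If no $\lambda^q$ with $q>p$ were an eigenvalue, they would be equal by Proposition \ref{prop:lift}, and $\rho(\Pi)$ would be abelian.
\end{proof}

\section{Embedding construction} \label{sec:construction}
For doubled Anosov maps, a resonance with the stretch factor is enough to produce an embedding.

\begin{theorem}[Embedding theorem] \label{th:embedding}
Let $\phi$ be a doubled Anosov map with stretch factor $\mu$, and let $W$ be its mapping torus. Suppose that $\mu^{p/q}$ is an eigenvalue of $\phi$, for integers $0<p<q$. Then there is an injective homomorphism
\[
\pi_1(W)\to\Dan.
\]
Its coefficients may be taken in $\qq(\mu^{1/q})[\epsilon]$, for any transcendental $\epsilon \in \rr$.
\end{theorem}

In the family of Section \ref{sec:genustwo}, this condition is sharp.

\begin{theorem}[Arithmetic criterion] \label{th:criterion}
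Let $m>n\geq3$ be integers of equal parity. The following are equivalent:
\begin{enumerate}
\item $\pi_1(W(m,n))$ embeds in $\Dan$,
\item $\pi_1(W(m,n))$ embeds in $\Dfor$,
\item $(m^2-4)(n^2-4)$ is a perfect square.
\end{enumerate}
These conditions hold for the closed hyperbolic $3$-manifolds $W(n^2-2,n)$, $n\geq3$, which are pairwise non-homeomorphic.
\end{theorem}

The proofs occupy this section and the next, and are completed in Section \ref{sec:proofs}. Until then we work under the hypotheses of Theorem \ref{th:embedding}, and write
\[
\lambda=\mu^{1/q}, \qquad \beta=p/q \in (0,1), \qquad \nu=\lambda^p=\mu^\beta.
\]

\subsection{The family}
Integrating $dy$ over loops gives a homomorphism $y:\Pi\to\qq(\lambda)$ with $\phi^*y=\lambda^qy$. Choose a non-zero homomorphism $\theta:\Pi\to\qq(\lambda)$ with $\phi^*\theta=\lambda^p\theta$, and let $\epsilon$ be an indeterminate. Since $E_q(a)$ is central in $K_{q+1}$, the formula
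\begin{equation} \label{eq:seed}
w\mapsto E_p(\beta\epsilon\,\theta(w))\circ E_q(-y(w)) \mod z^{q+2}
\end{equation}
defines a self-similar homomorphism $\Pi\to K_{q+1}(\qq(\lambda)[\epsilon])$. For $k>q$, the number $\lambda^k$ exceeds $\mu$ and so is not an eigenvalue. By Proposition \ref{prop:lift}, \eqref{eq:seed} has a unique self-similar lift
\begin{equation} \label{eq:family}
\rho:\Pi\to K_\infty(\qq(\lambda)[\epsilon]).
\end{equation}
Our goal is to show that $\rho$ is injective. For this we only need to know it modulo $\epsilon^2$.

\begin{example}[Arnold's cat map]
For $W(7,3)$ the matrix \eqref{eq:prym} is the cat map, and the eigenvalues of $\phi$ are $\lambda^{\pm1},\lambda^{\pm2}$ with $\lambda=(3+\sqrt5)/2$. Here $p=1$, $q=2$, and
\[
\rho(w)=z-\tfrac12\epsilon\,\theta(w)z^2+\big(\tfrac14\epsilon^2\theta(w)^2+\tfrac12y(w)\big)z^3+\cdots.
\]
The $\TT^4$-bundle of \cite[Section 3.1]{BW} has the same eigenvalues. There, $\lambda^3$ is an eigenvalue on $H^2(\TT^4)$, and the $G_3$-representation does not lift to $G_4$. On a surface this obstruction is absent.
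\end{example}

\subsection{An invariant cocycle} \label{sec:cocycle}
The class $y$ is represented by the form $dy$, which $\phi$ rescales exactly. The class $\theta$ also has an exactly rescaled representative, although it is not smooth.

\begin{lemma} \label{lem:theta}
There is a continuous function $\Theta$ on the universal cover of $\Sigma$ with the following properties, where $\theta(\gamma)$ denotes its increment along any lift of a path $\gamma$ in $\Sigma$.
\begin{enumerate}
\item On loops, $\theta$ is the given class, and $\theta(\phi\gamma)=\nu\,\theta(\gamma)$ for all paths.
\item $\theta(\iota\gamma)=-\theta(\gamma)$.
\item If $\gamma$ is a horizontal segment, then $\theta(\gamma)=0$.
\item There is a constant $C$ such that $|\theta(\gamma)|\leq Cl^\beta$ for every vertical segment $\gamma$ of any length $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
The continuous functions on the universal cover with periods $\theta$ form an affine space over $C^0(\Sigma)$. If $\tilde\phi$ is a lift of $\phi$, then $\Theta\mapsto\nu^{-1}\Theta\circ\tilde\phi$ is a contraction of this space in the supremum metric. Its fixed point satisfies (1). By compactness of $\Sigma$, there is a constant $C_0$ with $|\theta(\gamma)|\leq C_0$ for all paths of length at most $1$.

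The class $\theta+\iota^*\theta$ is $\iota$-invariant, so it comes from $H^1(\TT^2;\rr)$. It is multiplied by $\nu\neq\mu^{\pm1}$ under $\phi^*$, and is therefore zero. Thus $\theta(\gamma)+\theta(\iota\gamma)$ depends only on the endpoints of $\gamma$, and so is bounded. Replacing $\gamma$ by $\phi^k\gamma$ multiplies it by $\nu^k$, which proves (2).

For the rest we use $\theta(\gamma)=\nu^{-k}\theta(\phi^k\gamma)$. If $\gamma$ is horizontal, then $\phi^k\gamma$ shrinks as $k\to\infty$, giving (3). If $\gamma$ is vertical, choose $k\in\zz$ with $\mu^{-1}<\mu^kl\leq1$. Then $|\theta(\gamma)|\leq C_0\mu^{-k\beta}\leq C_0(\mu l)^\beta$.
\end{proof}

Let $\hat\Sigma=\Sigma\times_{\TT^2}\rr^2$, with base point $\hat o=(o,0)$. This is a connected $\zz^2$-cover of $\Sigma$, and a double cover of $\rr^2$ branched over a discrete set of rational points. The maps $\phi$ and $\iota$ lift to it, fixing $\hat o$, and the height $y$ is a function on it. Since $y$ is injective on $\zz^2$,
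\[
N:=\pi_1(\hat\Sigma,\hat o)=\ker(y:\Pi\to\rr).
\]

By Lemma \ref{lem:theta}(3), we can treat $g(y)\theta$ as a closed $1$-form on $\hat\Sigma$, for any $C^1$ function $g$. To do so we specify local primitives. Given $P\in\hat\Sigma$, take a small rectangle with horizontal and vertical sides, centred at the image of $P$ and containing no other branch point. Let $V$ be the component of its preimage containing $P$. The level set of $y$ through $P$ cuts the disc $V$ into two or four half-rectangles. On the closure of the $i$-th one, the value of $\theta$ on a path from $P$ to $P'$ is $X_i(y(P'))$, for a continuous function $X_i$. There we take as primitive the Stieltjes integral $\int_{y(P)}^{y(P')}g\,dX_i$, defined through integration by parts. These primitives are continuous, and on overlaps they differ by locally constant functions.

We thus obtain integrals $\int_\gamma g(y)\theta$ along all paths $\gamma$ in $\hat\Sigma$. They are additive in $\gamma$ and invariant under homotopy with fixed endpoints. They depend only on the restriction of $g$ to a neighbourhood of $y(\gamma)$, and do so continuously in the $C^1$-norm. They change sign when $\gamma$ is replaced by $\iota\gamma$, and
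\begin{equation} \label{eq:rescale}
\int_{\phi\gamma}g(y)\theta=\nu\int_\gamma g(\mu y)\theta.
\end{equation}
If $\gamma:[s_0,s_1]\to\hat\Sigma$ is parametrized by height, then
\begin{equation} \label{eq:stieltjes}
\int_\gamma g(y)\theta=\int_{s_0}^{s_1}g\,dX, \qquad X(s)=\theta(\gamma|_{[s_0,s]}).
\end{equation}

\subsection{The first variation}
Complex powers are taken with argument in $(-\pi/2,3\pi/2)$. For $w\in\Pi$, let $\hat w$ be its lift starting at $\hat o$, and define
\[
v_w(u)=\int_{\hat w}(u-y)^{1-\beta}\,\theta.
\]
This function is holomorphic on the union of the upper half-plane $\hh$ and a right half-plane. For large real $u=z^{-q}$, the binomial series expands it as a convergent Laurent series in $z$:
\begin{equation} \label{eq:laurent}
v_w=\sum_{k\geq0}(-1)^k\binom{1-\beta}{k}\Big(\int_{\hat w}y^k\theta\Big)z^{p-q+kq}=\theta(w)z^{p-q}+O(z^p).
\end{equation}

\begin{proposition} \label{prop:variation}
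In the coordinate $u=z^{-q}$, the family \eqref{eq:family} satisfies
\[
u\circ\rho(w)\equiv u-y(w)+\epsilon\,v_w \mod \epsilon^2.
\]
\end{proposition}
\begin{proof}
Let $R=\rr[\epsilon]/(\epsilon^2)$. By \eqref{eq:laurent}, there is a unique $\rho'(w)\in K_\infty(R)$ for which $u\circ\rho'(w)$ is the right hand side. The lift of $ww'$ consists of $\hat w'$, followed by a translate of $\hat w$ whose heights are raised by $y(w')$. Together with \eqref{eq:rescale} and $\nu\mu^{1-\beta}=\mu$, this gives
\[
v_{ww'}(u)=v_{w'}(u)+v_w(u-y(w')), \qquad v_{\phi(w)}(u)=\mu\,v_w(u/\mu).
\]
The first identity says that $\rho'$ is a homomorphism. The second says that it is self-similar, because $z \mapsto \lambda z$ becomes $u \mapsto u/\mu$. Over $R$ we also have
\[
u\circ E_p(\beta\epsilon\,\theta(w))\circ E_q(-y(w))=u-y(w)+\epsilon\,\theta(w)(u-y(w))^{1-\beta},
\]
which equals $u\circ\rho'(w)$ up to $O(z^p)$. Hence $\rho'$ agrees with \eqref{eq:seed} modulo $z^{q+2}$. By the uniqueness in Proposition \ref{prop:lift}, $\rho'$ is the image of $\rho$ in $K_\infty(R)$.
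\end{proof}

\section{Faithfulness} \label{sec:faithful}
Call functions \emph{differentially independent} if they and all of their derivatives are algebraically independent over $\cc$. We will prove this property for suitable collections of the $v_w$. The method is to zoom in on a real point. In the limit, any differential equation becomes an equation with constant coefficients for a function attached to a complete vertical line. The two ways in which a line can pass through a branch point then allow us to lower the weight of this equation, until we reach a contradiction.

\subsection{The space of lines}
A \emph{line} is a continuous map $\ell:\rr\to\Sigma$ whose projection to $\TT^2$ has the form $s\mapsto P+s\partial_y$. Lines are $1$-Lipschitz, so they form a compact space $\mathcal L$ under locally uniform convergence. Let $X_\ell(s)$ be the value of $\theta$ on the part of $\ell$ running from $\ell(0)$ to $\ell(s)$. It depends continuously on $\ell$, and $|X_\ell(s)|\leq C|s|^\beta$ by Lemma \ref{lem:theta}. For $u \in \hh$, define
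\[
f_\ell(u)=\int_\rr(u-s)^{-1-\beta}dX_\ell(s)=-(1+\beta)\int_\rr(u-s)^{-2-\beta}X_\ell(s)\,ds.
\]
By dominated convergence, $\ell\mapsto f_\ell$ is a continuous map to the space $\mathcal O(\hh)$ of holomorphic functions. Its image $\mathcal K$ is therefore compact. For $a\in\rr$ and $k\geq0$, consider the zoom
\[
(Z_{a,k}f)(u)=\mu^{-k}f(a+\mu^{-k}u).
\]

\begin{lemma} \label{lem:lines}
The set $\mathcal K$ has the following properties.
\begin{enumerate}
\item It is preserved by every $Z_{a,k}$.
\item If $f,g\in\mathcal K$, then $g$ or $-g$ is a limit of real translates of $f$.
\item It contains two functions $f$ and $f+h$ such that $h$ extends holomorphically to $\cc\setminus(-\infty,0]$ and is not a polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
The line $\ell(s+a)$ gives the function $f_\ell(u+a)$. The line $\phi(\ell(s/\mu))$ gives $\nu\mu^{-1-\beta}f_\ell(u/\mu)=\mu^{-1}f_\ell(u/\mu)$. This proves (1).

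Given $\ell$, let $\mathcal L_\ell\subset\mathcal L$ consist of all limits of translates $\ell(s+a_i)$ with $a_i\to-\infty$, together with their images under $\iota$. This is a closed set, and we claim that
\begin{equation} \label{eq:minimal}
\mathcal L_\ell=\mathcal L.
\end{equation}
Vertical half-lines are dense in $\TT^2$ and $\mathcal L$ is compact, so $\mathcal L_\ell$ contains a lift of every parametrized vertical line of $\TT^2$. If such a line avoids $B$, it has two lifts, which are exchanged by $\iota$, and so both are in $\mathcal L_\ell$. Otherwise it meets $B$ at a single parameter value and has four lifts, forming two $\iota$-orbits. Approximating it from the left and from the right by lines which avoid $B$, we obtain two of these lifts in $\mathcal L_\ell$. After applying $\iota$ to one of them, we may assume that they agree above the branch point. They then differ below it, because a small loop around the branch point exchanges the sheets. So both orbits occur, and \eqref{eq:minimal} holds. Since $f_{\iota\ell}=-f_\ell$, we obtain (2).

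For (3), take a line with $\ell(0)=o$, and let $\ell'$ equal $\ell$ for $s\geq0$ and $\iota\ell$ for $s\leq0$. Then
\[
h(u)=f_{\ell'}(u)-f_\ell(u)=2(1+\beta)\int_0^\infty(u+r)^{-2-\beta}X_\ell(-r)\,dr.
\]
This extends holomorphically to $\cc\setminus(-\infty,0]$ and tends to $0$ as $u\to+\infty$. If it is a polynomial, it is therefore zero. For $u>0$, Fubini's theorem gives
\[
h(u)=\frac{2(1+\beta)}{\Gamma(2+\beta)}\int_0^\infty e^{-u\xi}\,\xi^{1+\beta}\Big(\int_0^\infty e^{-r\xi}X_\ell(-r)\,dr\Big)d\xi.
\]
By injectivity of the Laplace transform, used twice, $h=0$ forces $X_\ell$ to vanish on $(-\infty,0]$. By \eqref{eq:minimal}, $\theta$ then vanishes on all vertical segments. It also vanishes on horizontal ones, and every loop is homotopic to a concatenation of segments of these two kinds. This contradicts $\theta\neq0$.
\end{proof}

\subsection{Differential equations}
For a polynomial $Q$ in the variables $Y_0,Y_1,\dots$, write $Q[f]=Q(f,f',f'',\dots)$. Give $Y_j$ the weight $j+1$, in accordance with
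\begin{equation} \label{eq:zoom}
(Z_{a,k}f)^{(j)}(u)=\mu^{-k(j+1)}f^{(j)}(a+\mu^{-k}u).
\end{equation}

\begin{proposition} \label{prop:noODE}
Let $f\in\mathcal K$, let $U \subset \cc$ be an open disc centred on the real axis, and let $P\in\mathcal O(U)[Y_0,Y_1,\dots]$. If $P[f]=0$ on $U\cap\hh$, then $P=0$.
\end{proposition}
\begin{proof}
Suppose that $P\neq0$. We first reduce to constant coefficients. Decompose $P=\sum_{e\leq d}P_e$ by weight, with $P_d\neq0$. Choose a real point $a\in U$ such that the polynomial $Q_0=P_d(a)$, obtained by evaluating the coefficients at $a$, is non-zero. By \eqref{eq:zoom}, for fixed $u\in\hh$ and large $k$,
\[
0=\mu^{-kd}P[f](a+\mu^{-k}u)=\sum_{e\leq d}\mu^{k(e-d)}P_e(a+\mu^{-k}u)[Z_{a,k}f](u).
\]
A subsequence of $Z_{a,k}f$ converges, with all derivatives, to some $f_0\in\mathcal K$. In the limit, $Q_0[f_0]=0$.

Call a non-zero $Q\in\cc[Y_0,Y_1,\dots]$ a \emph{relation} if it is homogeneous for the weight, is even or odd under $Y\mapsto-Y$, and satisfies $Q[g]=0$ for some $g\in\mathcal K$. Relations exist, since $Q_0(Y)Q_0(-Y)$ is one. By Lemma \ref{lem:lines}(2), a relation vanishes on every element of $\mathcal K$.

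Let $Q$ be a relation of least weight. It is not constant, so there is a least index $j$ for which $Y_j$ occurs in it. Take $f_1$ and $f_1+h$ in $\mathcal K$ as in Lemma \ref{lem:lines}(3), and choose $b>0$ with $h^{(j)}(b)\neq0$. Put $g_k=Z_{b,k}f_1$ and $h_k=Z_{b,k}h$. Both $g_k$ and $g_k+h_k$ lie in $\mathcal K$, so
\[
\mu^{k(j+1)}\big(Q[g_k+h_k]-Q[g_k]\big)=0.
\]
Pass to a subsequence along which $g_k\to g\in\mathcal K$, fix $u\in\hh$, and expand this equation in powers of the derivatives of $h_k$. Because $h$ is holomorphic at $b$, we have $h_k^{(i)}(u)=\mu^{-k(i+1)}(h^{(i)}(b)+o(1))$. Only indices $i\geq j$ occur, so every term tends to zero except for the one which is linear in $h_k^{(j)}$. We obtain
\[
h^{(j)}(b)\,\frac{\partial Q}{\partial Y_j}[g]=0.
\]
Thus $\partial Q/\partial Y_j$ is a relation of smaller weight, a contradiction.
\end{proof}

To pass from one function to several, we choose loops whose heights do not overlap.

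\begin{proposition} \label{prop:independent}
Every element of $N$ lies in a subgroup generated by elements $w_1,\dots,w_r\in N$ such that $v_{w_1},\dots,v_{w_r}$ are differentially independent on $\hh$.
\end{proposition}
\begin{proof}
Represent the element by a loop in the preimage $\hat\Sigma_D$ of a large closed disc $D\subset\rr^2$ with no branch point on its boundary. The branch points $b_0,\dots,b_r$ in $D$ have distinct heights, and we list them by increasing height. Join them, in this order, by a polygonal arc in the interior of $D$ along which the height strictly increases. We choose the arc so that it contains a vertical segment between any two consecutive branch points.

The surface $\hat\Sigma_D$ deformation retracts onto the preimage of this arc, which is a chain of $r$ circles. The $j$-th circle consists of a lift $\sigma_j$ of the arc from $b_{j-1}$ to $b_j$, followed by the reverse of $\iota\sigma_j$. Connecting the circles to $\hat o$ gives generators $w_1,\dots,w_r$ of $\pi_1(\hat\Sigma_D,\hat o)$, which we view in $N$. The connecting paths do not contribute to the integrals. By \eqref{eq:stieltjes},
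\[
v_j(u):=v_{w_j}(u)=2\int_{J_j}(u-s)^{1-\beta}dX_j(s), \qquad J_j=[y(b_{j-1}),y(b_j)],
\]
where $X_j$ records the values of $\theta$ along $\sigma_j$.

Suppose that the $v_j$ are not differentially independent, and let $j$ be least such that $v_1,\dots,v_j$ are not. Let $I\subset J_j$ be an open interval of heights on which $\sigma_j$ is vertical, and let $U$ be the open disc with diameter $I$. For $i<j$ the interval $J_i$ misses $I$, so $v_i$ is holomorphic on $U$. Regard a relation among $v_1,\dots,v_j$ as an equation for $v_j$. Its coefficients lie in $\mathcal O(U)$, and by minimality of $j$ they are not all zero. So $v_j$ satisfies a non-trivial algebraic differential equation over the fraction field of $\mathcal O(U)$. Equivalently, $v_j$ and its derivatives generate an extension of finite transcendence degree. The same is then true of $v_j''$.

Now let $\ell$ be a line which agrees on $I$ with the image of $\sigma_j$ in $\Sigma$, parametrized by height. Then $X_\ell-X_j$ is constant on $I$. Hence
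\[
v_j''+2\beta(1-\beta)f_\ell
\]
is a sum of integrals over the complement of $I$, and extends holomorphically to $U$. After clearing denominators, it follows that $f_\ell$ satisfies a non-trivial equation with coefficients in $\mathcal O(U)$. This contradicts Proposition \ref{prop:noODE}.
\end{proof}

\subsection{Proofs of the main results} \label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:embedding}]
We first show that the family $\rho$ of \eqref{eq:family} is injective. Let $1\neq w\in\Pi$. If $w\notin N$, then $y(w)\neq0$, and $\rho(w)\neq z$ by Proposition \ref{prop:variation}. If $w\in N$, write it as a reduced word in elements $w_1,\dots,w_r$ given by Proposition \ref{prop:independent}. By Proposition \ref{prop:variation},
\[
u\circ\rho(w_j)\equiv u+\epsilon\,v_{w_j} \mod\epsilon^2.
\]
A differential relation among the Laurent series $v_{w_j}$ would hold for large real $u$, and hence on $\hh$. So there is none, and by Lemma \ref{lem:free} the $\rho(w_j)$ freely generate a free group. Thus $\rho(w)\neq z$.

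The number $\lambda$ is algebraic, so evaluating $\epsilon$ at a transcendental real number embeds $\qq(\lambda)[\epsilon]$ in $\rr$. We obtain an injective self-similar homomorphism $\Pi\to K_\infty(\rr)$. Its values converge by Proposition \ref{prop:converge}. Sending $t$ to $\lambda z$ extends it to an embedding of $\pi_1(W)$, as in Section \ref{sec:tori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
By \eqref{eq:traces}, $\mu$ and $\nu$ are units in the real quadratic fields $\qq(\sqrt{m^2-4})$ and $\qq(\sqrt{n^2-4})$. Condition (3) says that these fields are equal. In that case $\nu$ and $\mu$ are positive powers of the fundamental unit. Since $\nu<\mu$, we have $\nu=\mu^{p/q}$ with $0<p<q$, and Theorem \ref{th:embedding} gives (1). Clearly (1) implies (2).

If (2) holds, Proposition \ref{prop:necessary} provides two distinct eigenvalues $\lambda^p$ and $\lambda^q$ on the same side of $1$. They are either $\nu,\mu$ or $\nu^{-1},\mu^{-1}$, so $\nu^q=\mu^p$. This unit is larger than $1$, hence irrational, and it lies in both fields. This gives (3).

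Finally, $m=n^2-2$ has the parity of $n$ and satisfies $m^2-4=n^2(n^2-4)$, so (3) holds. The torsion of $H_1(W(n^2-2,n);\zz)$ has order $(n^2-4)(n-2)$, which determines $n$.
\end{proof}

\begin{example}[Arnold's cat map revisited]
The monodromies of $W(7,3)$ and $W(5,3)$ differ only in twisting twice or once about $c_3$. Since $45\cdot5=15^2$, the first manifold is a leaf with faithful holonomy of a co-oriented real analytic foliation of an open $4$-manifold. Since $21\cdot5$ is not a square, the second is not.
\end{example}

\section{Open questions} \label{sec:questions}
Theorem \ref{th:criterion} shows that embeddability depends on the manifold. Passing to a finite cover, or to complex multipliers, can create new resonances. However, our proof of faithfulness uses the double cover of the torus in an essential way.

\begin{question}
Does every closed hyperbolic $3$-manifold have a finite cover whose fundamental group embeds in the group of germs of biholomorphisms of $(\cc,0)$?
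\end{question}

We also used a transcendental value of the parameter. Whether transcendental coefficients can be avoided is asked in \cite{Bru} for fully residually free groups.

\begin{question}
Is the family \eqref{eq:family} faithful at every real $\epsilon\neq0$?
\end{question}

\appendix
\section{Words in deformations of the identity} \label{app:words}
Let $u=z^{-q}$ and let $\partial=d/du=-q^{-1}z^{q+1}d/dz$, a derivation of the field $\rr((z))$ of formal Laurent series. The following lemma allows freeness to be tested at first order in $\epsilon$.

\begin{lemma} \label{lem:free}
Let $g_1,\dots,g_r\in K_\infty(\rr[\epsilon])$ satisfy $u\circ g_j\equiv u+\epsilon v_j$ modulo $\epsilon^2$, where $v_j\in\rr((z))$. If the series $\partial^kv_j$, for $k\geq0$ and $1\leq j\leq r$, are algebraically independent over $\rr$, then $g_1,\dots,g_r$ freely generate a free group.
\end{lemma}
\begin{proof}
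We work in $\rr((z))[[\epsilon]]$. Suppose that $g\equiv z$ modulo $\epsilon$, and write $u\circ g=u+G$. Then substitution of $g$ is given by the Taylor operator $\sum_k G^k\partial^k/k!$. Indeed, both are $\rr[[\epsilon]]$-algebra endomorphisms, and are $z$-adically continuous modulo each power of $\epsilon$. They agree on $z^{-q}$ and reduce to the identity modulo $\epsilon$, so they agree on $z$. In the coordinate $u$, composition therefore reads
\begin{equation} \label{eq:taylor}
(u+F)\circ(u+G)=u+G+\sum_{k\geq0}\frac{G^k}{k!}\partial^kF.
\end{equation}
Inverses are found by solving this formula recursively. Consequently, for a non-trivial reduced word $\omega$ in $r$ letters, there are universal polynomials $P_d$ in the variables $\partial^kF_j$, homogeneous of degree $d$ and with rational coefficients, such that
\[
\omega(u+F_1,\dots,u+F_r)=u+\sum_{d\geq1}P_d[F_1,\dots,F_r]
\]
whenever the $F_j$ are divisible by $\epsilon$.

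We claim that some $P_d$ is non-zero. Choose free generators of a free subgroup of rank $r$ in $\mathrm{PSL}_2(\rr)$, and lift their actions on the circle to diffeomorphisms $s+\psi_j(s)$ of $\rr$. The functions $\psi_j$ are analytic and periodic, with $1+\psi_j'>0$. So $s+\epsilon\psi_j(s)$ is a diffeomorphism for all $\epsilon$ in an open interval containing $[0,1]$, and
\[
\omega(\mathrm{id}+\epsilon\psi_1,\dots,\mathrm{id}+\epsilon\psi_r)(s)-s
\]
is analytic in $\epsilon$ on that interval. Formula \eqref{eq:taylor}, with $\partial=d/ds$, also governs the Taylor series in $\epsilon$ of such families. The Taylor series of this function at $\epsilon=0$ is therefore $\sum_d\epsilon^dP_d[\psi_1,\dots,\psi_r](s)$. If all $P_d$ were zero, the function would vanish at $\epsilon=1$ for every $s$, contradicting freeness.

Let $d$ be least with $P_d\neq0$. Then
\[
u\circ\omega(g_1,\dots,g_r)\equiv u+\epsilon^dP_d[v_1,\dots,v_r] \mod\epsilon^{d+1},
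\]
and $P_d[v_1,\dots,v_r]\neq0$ by hypothesis.
\end{proof}

\end{document}
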